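\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.5in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}

\title{A short proof of Masur's bound on generic measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Masur proved that a minimal straight line flow on a translation surface of genus
$g\geq 2$ with $s$ zeroes has at most $g+s-1$ two-sided generic measures. We give a
short proof, based on the formulas of Stokes and Gauss--Bonnet, which yields the same
bound for forward generic measures.
\end{abstract}

\maketitle

\section{Introduction and Statement of Theorem}

A \emph{translation surface} $(X,\omega)$ is a closed connected Riemann surface $X$
with a nonzero holomorphic $1$-form $\omega$. If $X$ has genus $g$, the orders
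$\alpha_1,\ldots,\alpha_s$ of the zeroes of $\omega$ add up to $2g-2$. Near any other
point there is a coordinate $z=x+iy$, unique up to translation, in which $\omega=dz$.
These coordinates give $X$ a flat metric and, for each direction $\theta$, a unit speed
\emph{straight line flow} $\phi_\theta^t$. An orbit is defined until it runs into a
zero.

The flow is \emph{minimal} if every orbit that avoids the zeroes is dense. Examples of
Veech \cite{V}, Sataev \cite{S} and Keane \cite{Ke} show that a minimal flow can have
several ergodic probability measures. Katok \cite{Ka} proved that it has at most $g$.
We are concerned with a larger class of measures, those for which some single orbit is
equidistributed.

\begin{defin}
Let $\mu$ be a Borel probability measure on $X$ invariant under a straight line flow
$\phi^t$. A point $p$ whose forward orbit avoids the zeroes is \emph{forward generic}
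for $\mu$ if
$$\frac1T\int_0^T f(\phi^t(p))\,dt\longrightarrow\int_X f\,d\mu
\qquad\text{as } T\to\infty$$
for every continuous $f:X\to\mathbb R$. It is \emph{$2$-sided generic} if its whole
orbit avoids the zeroes and the averages over $[-S,T]$ have this limit as
$S,T\to\infty$. We call $\mu$ forward generic, or $2$-sided generic, if it has a point
of that kind.
\end{defin}

Ergodic measures are $2$-sided generic by Birkhoff's theorem. A $2$-sided generic point
is forward generic, as one sees by fixing a large $S$ and letting $T\to\infty$. We prove
the following.

\begin{thm}\label{thm:main}
Suppose $(X,\omega)$ has genus $g\geq 2$ and $s$ zeroes, and $\phi_\theta^t$ is minimal
or, more generally, has no closed orbit. Then $\phi^t_\theta$ has at most $g+s-1$
forward generic probability measures. In particular it has at most $g+s-1$ that are
$2$-sided generic.
\end{thm}

For minimal flows the last assertion is the main theorem of Masur
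\cite[Theorem 1.4]{M2}. The bound for forward generic measures was left open there.
When $s=1$ the bound is $g$. Whether there can ever be more than $g$ generic measures is
asked in \cite[Question 2]{BCH}, and we do not address that. Nor do we reprove the
supplementary result in \cite[Theorem 1.5]{M2} on surfaces with two zeroes and $g$
ergodic measures.

\subsection{Connections to Interval Exchange Transformations}

A minimal exchange of $d$ intervals is a first return map of the vertical flow on a
translation surface with $2g+s-1\leq d$. Chaika and Masur \cite{CM} found a minimal
exchange of $6$ intervals with two ergodic measures and a third generic measure. Cyr and
Kra \cite{CK} then showed that for $d>2$ there are at most $d-2$ forward generic
measures. The number $g+s-1$ is at most $d-g$, so it is smaller than theirs once
$g\geq3$. The example of \cite{CM} suspends to a surface with $g=3$ and $s=1$
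(see \cite{M2}). By Theorem~\ref{thm:main}, the suspended flow has no forward generic
measure besides the three known ones.

\subsection{History}

The proof in \cite{M2} follows $(X,\omega)$ along a Teichm\"uller geodesic and takes
rescaled limits of the pieces of the thick-thin decomposition. It attaches subsurfaces
to the ergodic measures and sets of four different types to the other generic measures,
and then counts these while gluing the pieces back together. We keep one of its ideas,
which goes back to \cite{M1}: orbits that are generic for different measures cannot run
along opposite sides of a tall rectangle \cite[Proposition 5.2]{M2}. The underlying
fact, that a definite fraction of a long generic orbit segment is still nearly
equidistributed, is also used in \cite{CK}.

Closing up an orbit segment by a short transversal is a classical device; see
\cite{Ka}. Lenzhen and Masur \cite[Theorem C]{LM} approximated the \emph{ergodic}
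measures of a minimal foliation simultaneously by disjoint simple closed curves.
Bestvina, Chaika and Hensel \cite{BCH} reproved and strengthened this without
Teichm\"uller theory. Proposition~\ref{prop:curves} below is a statement of the same
kind for generic measures. Lemma~\ref{lem:rectangle} is the usual argument that a first
return map is an interval exchange. Lemma~\ref{lem:count} is the count behind the bound
$g+s-1$ for the number of parallel cylinders, attributed to Smillie; see
\cite[Theorem 2]{N}. None of these results is assumed in what follows.

\subsection{Outline}

We stay on the original surface and treat ergodic and non-ergodic measures alike. For
each measure draw a generic orbit segment of length $T$. By the pigeonhole principle,
each segment contains the left side of a rectangle of height comparable to $T$ that no
segment enters, and whose right side is again on one of the segments. Genericity forces
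the two sides to be on the same segment. The bottom of the rectangle therefore closes up
a piece of that segment without crossing any other. We obtain disjoint simple closed
curves, each of which approximates its own measure. By Stokes' theorem no two of them
bound an annulus, and an Euler characteristic count finishes the proof.

\subsection{Notation}

After multiplying $\omega$ by a constant, we assume that $X$ has area $1$ and that the
flow, written $\phi^t$, is vertical and upward. The set of zeroes is $\Sigma$. We write
$dx=\operatorname{Re}\omega$ and $dy=\operatorname{Im}\omega$. These are smooth closed
$1$-forms on all of $X$.

\section{Rectangles, Step Curves}

\subsection{Rectangles}

A \emph{rectangle} of width $w>0$ and height $h>0$ is a map
$R:[0,w]\times[0,h]\to X\setminus\Sigma$ that is locally a translation and is injective
on $[0,w)\times[0,h]$. Its two vertical sides may overlap. Since $X$ has area $1$, we
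have $w\leq 1/h$.

\begin{lem}\label{lem:rectangle}
Let $\beta_1,\ldots,\beta_N\subset X\setminus\Sigma$ be disjoint embedded compact
vertical segments of length $T$. Let $B$ be their union and put $K=2N+2g+s$. For each
$i$ there is a rectangle of height $h=T/K$ whose left side lies in $\beta_i$, whose
right side lies in some $\beta_j$, and which is otherwise disjoint from $B$.
\end{lem}

\begin{proof}
There are $\sum(\alpha_k+1)=2g-2+s$ horizontal rays pointing left from the zeroes, and
$2N$ pointing left from the endpoints of the segments. On each ray mark the first point
after its origin that lies in $B\cup\Sigma$, if there is one. At most $K-2$ points are
marked, so the interior of $\beta_i$ contains a compact segment $J$ of length $h$ with
no marked point.

Slide $J$ horizontally to the right at unit speed. Until it meets $B\cup\Sigma$, it
sweeps out no point twice: if $q,q'\in J$ reached the same point at times $u>u'$, then
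$q$ would reach $q'\in B$ at time $u-u'$. As the area is finite and $B\cup\Sigma$ is
compact, there is a first time $w>0$ at which some point of $J$ arrives in
$B\cup\Sigma$. No point of $J$ arrives then at a zero or at an endpoint of a segment,
for such a point of $J$ would have been marked. So at time $w$ the image of $J$ is a
vertical segment that meets some $\beta_j$ and contains neither of its endpoints. It
therefore lies in $\beta_j$.
\end{proof}

\subsection{Step curves}

A \emph{step curve} is a simple closed curve $\gamma\subset X\setminus\Sigma$ made of
one vertical segment and one horizontal segment, both of positive length. We orient it
so that the vertical segment points up, and call $\int_\gamma dy>0$ its \emph{height}.

\begin{lem}\label{lem:count}
If $g\geq2$, then among any $N\geq g+s$ disjoint step curves there are two that together
bound an annulus.
\end{lem}

\begin{proof}
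Cut $X$ along the curves. This gives $k$ connected surfaces with $2N$ boundary circles
in all. Adding their Euler characteristics gives $2-2g\leq 2k-2N$, so $k\geq N-g+1>s$.
Hence some piece $Y$ contains no zero. A step curve is straight except at two corners,
where it turns through a right angle once to the left and once to the right. These turns
cancel in the Gauss--Bonnet formula for the flat surface $Y$, so $\chi(Y)=0$. Since $Y$
is orientable and has boundary, it is an annulus. Its boundary circles come from
different curves, since otherwise regluing them would show that $X$ is a torus.
\end{proof}

\section{Main Proposition}

From now on $\phi^t$ has no closed orbit, and $p_1,\ldots,p_N$ are forward generic
points for distinct measures $\mu_1,\ldots,\mu_N$. Fix a smooth $f:X\to\mathbb R$ for
which the numbers
$$v_i=\int_X f\,d\mu_i$$
are distinct. This is possible because each equation $v_i=v_j$ with $i\neq j$ defines a
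proper subspace of $C^\infty(X)$, and finitely many proper subspaces do not cover it.
Put
$$F_i(t)=\int_0^t f(\phi^u(p_i))\,du,\qquad
E(T)=\max_i\max_{0\leq t\leq T}|F_i(t)-v_it|.$$
Each $F_i$ is continuous and $F_i(t)/t\to v_i$, so
\begin{equation}\label{eq:generic}
E(T)/T\to0\qquad\text{as }T\to\infty.
\end{equation}

Let $\eta=f\,dy$ and $C=\int_X|d\eta|<\infty$. The form $\eta$ vanishes along horizontal
segments, and its integral along an orbit segment is the time integral of $f$. If $A$ is
a rectangle, or a subsurface of $X$ with piecewise smooth boundary, then Stokes' theorem
gives
\begin{equation}\label{eq:stokes}
\Big|\int_{\partial A}\eta\Big|\leq C.
\end{equation}

\begin{prop}\label{prop:curves}
For all large $T$ there are disjoint step curves $\gamma_1,\ldots,\gamma_N$, depending
on $T$, whose heights $\ell_1,\ldots,\ell_N$ satisfy
$$\ell_i\to\infty\quad\text{and}\quad\frac1{\ell_i}\int_{\gamma_i}\eta\to v_i
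\qquad\text{as }T\to\infty.$$
\end{prop}

\begin{proof}
Let $\beta_i=\{\phi^t(p_i):0\leq t\leq T\}$. These segments are embedded because no
orbit is closed. They are disjoint because forward orbits that meet have the same
limiting averages. Fix $i$ and let $R$ be the rectangle given by
Lemma~\ref{lem:rectangle}. It has height $h=T/K$ and width $w\leq K/T$. Its vertical
sides are
$$R(0,u)=\phi^{a+u}(p_i),\qquad R(w,u)=\phi^{b+u}(p_j)\qquad(0\leq u\leq h)$$
for some $j$ and some $a,b\in[0,T-h]$. Applying \eqref{eq:stokes} to the part of $R$
below height $u$, we get
\begin{equation}\label{eq:sides}
\big|\big(F_i(a+u)-F_i(a)\big)-\big(F_j(b+u)-F_j(b)\big)\big|\leq C
\qquad(0\leq u\leq h).
\end{equation}
With $u=h$ this gives $|v_i-v_j|\leq (C+4E(T))/h$, which tends to $0$ by
\eqref{eq:generic}. Thus $j=i$ for all large $T$.

The bottom side of $R$ now has both ends on $\beta_i$. Let $\gamma_i$ be the closed curve
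formed by this side and the piece of $\beta_i$ between its ends. That piece has length
$\ell=\ell_i=|a-b|$, so $\gamma_i$ has length $\ell+w$, while
$$0<\Big|\int_{\gamma_i}dx\Big|=w\leq K/T.$$
Closed curves of bounded length on the compact surface $X$ lie in finitely many homology
classes, so the closed form $dx$ has only finitely many periods on them. It follows that
$\ell\to\infty$ as $T\to\infty$.

The interior of the bottom side is embedded and misses $B=\bigcup_k\beta_k$, so for large
$T$ the curve $\gamma_i$ is a step curve. Moving left from a point of that interior, one
first meets $B$ in $\beta_i$. Such a point therefore belongs to $\gamma_i$ for only one
$i$. Since the segments $\beta_i$ are disjoint, so are the curves $\gamma_i$.

It remains to find the average of $\eta$ on $\gamma_i$. We cannot apply
\eqref{eq:generic} to its vertical side directly, because $\ell$ may be much smaller than
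$T$. In that case, however, the orbit follows $\gamma_i$ for many turns. Put
$c=\min(a,b)$. Then $\int_{\gamma_i}\eta=F_i(c+\ell)-F_i(c)$, and \eqref{eq:sides} with
$j=i$ reads
$$\Big|F_i(c+u+\ell)-F_i(c+u)-\int_{\gamma_i}\eta\Big|\leq C\qquad(0\leq u\leq h).$$
Let $m\geq1$ be the integer with $(m-1)\ell\leq h<m\ell$. Summing over
$u=0,\ell,\ldots,(m-1)\ell$ gives
$$\Big|F_i(c+m\ell)-F_i(c)-m\int_{\gamma_i}\eta\Big|\leq mC.$$
Since $c+m\ell\leq\max(a,b)+h\leq T$, the difference $F_i(c+m\ell)-F_i(c)$ is within
$2E(T)$ of $m\ell v_i$. Dividing by $m\ell>h$, we conclude that
$$\Big|v_i-\frac1\ell\int_{\gamma_i}\eta\Big|\leq\frac C\ell+\frac{2E(T)}h.$$
Both terms on the right tend to $0$.
\end{proof}

\section{Proof of Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose there are $N=g+s$ distinct forward generic measures, and take the curves of
Proposition~\ref{prop:curves}. By Lemma~\ref{lem:count}, for each large $T$ there are
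$i\neq j$ such that $\gamma_i$ and $\gamma_j$ bound an annulus $A$. Pass to a sequence
$T\to\infty$ along which the pair $(i,j)$ is constant. As $dy$ is closed,
$\int_{\partial A}dy=0$. Both heights are positive, so this forces
$\partial A=\pm(\gamma_i-\gamma_j)$ and $\ell_i=\ell_j$. Now \eqref{eq:stokes} gives
$$\Big|\frac1{\ell_i}\int_{\gamma_i}\eta-\frac1{\ell_j}\int_{\gamma_j}\eta\Big|
\leq\frac C{\ell_i}.$$
In the limit $v_i=v_j$, contrary to the choice of $f$.
\end{proof}

\begin{thebibliography}{BCH}

\bibitem[BCH]{BCH} M. Bestvina, J. Chaika and S. Hensel,
\emph{Ergodic measures in strata}, arXiv:2508.16215.

\bibitem[CM]{CM} J. Chaika and H. Masur,
\emph{There exists an interval exchange with a non-ergodic generic measure},
J. Mod. Dyn. \textbf{9} (2015), 289--304.

\bibitem[CK]{CK} V. Cyr and B. Kra,
\emph{Counting generic measures for a subshift of linear growth},
J. Eur. Math. Soc. \textbf{21} (2019), 355--380.

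\bibitem[Ka]{Ka} A. Katok,
\emph{Invariant measures of flows on oriented surfaces},
Soviet Math. Dokl. \textbf{14} (1973), 1104--1108.

\bibitem[Ke]{Ke} M. Keane,
\emph{Non-ergodic interval exchange transformations},
Israel J. Math. \textbf{26} (1977), 188--196.

\bibitem[LM]{LM} A. Lenzhen and H. Masur,
\emph{Criteria for the divergence of pairs of Teichm\"uller geodesics},
Geom. Dedicata \textbf{144} (2010), 191--210.

\bibitem[M1]{M1} H. Masur,
\emph{Hausdorff dimension of the set of nonergodic foliations of a quadratic
differential}, Duke Math. J. \textbf{66} (1992), 387--442.

\bibitem[M2]{M2} H. Masur,
\emph{Generic measures for translation surface flows},
J. Mod. Dyn. \textbf{18} (2022); arXiv:2002.09416. Statement numbers refer to the arXiv
version.

\bibitem[N]{N} Y. Naveh,
\emph{Tight upper bounds on the number of invariant components on translation surfaces},
Israel J. Math. \textbf{165} (2008), 211--231.

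\bibitem[S]{S} E. A. Sataev,
\emph{On the number of invariant measures for flows on orientable surfaces},
Math. USSR-Izv. \textbf{9} (1975), 813--830.

\bibitem[V]{V} W. A. Veech,
\emph{Strict ergodicity in zero dimensional dynamical systems and the Kronecker--Weyl
theorem mod $2$}, Trans. Amer. Math. Soc. \textbf{140} (1969), 1--33.

\end{thebibliography}

\end{document}
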